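\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Si}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{{\cal D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\sc Degenerations of 2-plane fields detect exotic smooth structures in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\sc abstract} {\bf A 2-plane field on a 4-manifold has step three if its brackets of length at most three span every tangent space. We show that the existence of such a field depends on the smooth structure. There is one on $4K3\,\#\,9(S^2\times S^2)$ and none on the sextic surface, which is homeomorphic to it. A compact complex surface has an oriented plane field of step three exactly when it is spin and not of general type. The existence $h$-principle for step three holds on the $K3$ surface and fails on infinitely many manifolds homeomorphic to it.}

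\section{Results and Background}

\subsection{Setting and results.}

Throughout, $Q$ is a smooth, closed, connected, oriented 4-manifold, with Euler characteristic $\chi$ and signature $\sigma$. Plane fields are smooth, oriented and of rank two. On a simply connected manifold every plane field is orientable, so there the orientation is no restriction. We identify homology classes with their Poincar\'e duals.

For a plane field $\D$ put $\D^1=\D$ and $\D^{j+1}=\D^j+[\D,\D^j]$. The dimensions of the spaces $\D^j(q)\subset T_qQ$ form the {\sc growth vector} at $q$. The field is {\sc Engel} where this vector is $(2,3,4)$. Kazarian, Montgomery and Shapiro \cite{KMS} split the set where it is not Engel into two degeneration loci,
$$\Si_1=\{q:\dim\D^2(q)=2\},\qquad \Si_2=\{q:\dim\D^3(q)\le 3\},$$
and computed the characteristic classes that these represent. They asked whether both loci can be removed by a homotopy of $\D$ when the classes vanish. The answer is yes \cite{Vogel,CPPP}. However, only a parallelizable manifold can be freed of both loci, and a simply connected $Q$ is never parallelizable. In general the best one can hope for is a milder degeneration.

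{\sc Definition.} The {\sc step} of $\D$ is the least $r$ such that $\D^r(q)=T_qQ$ for all $q$.

The step is at least 3, and for a generic plane field it is at most 4 (Lemma 1). It equals 3 exactly when $\Si_2$ is empty, that is, when the only growth vectors are $(2,3,4)$ and $(2,2,4)$. This is an open, diffeomorphism-invariant condition on the 2-jet of $\D$. We call $\D$ {\sc formally of step 3} if it lifts to a section of the bundle of 2-jets of plane fields that satisfies the condition everywhere. This expresses the vanishing of all homotopy-theoretic obstructions to removing $\Si_2$. The {\sc existence $h$-principle} is the assertion that every such $\D$ is homotopic to a field of step 3.

{\bf We show that $\Si_2$ has further obstructions, and that they depend on the smooth structure of $Q$.}

\begin{theorem}
Let $Y$ be a simply connected spin complex surface of general type. Then $Y$ has plane fields that are formally of step 3, but it has no plane field of step 3. On the other hand, $Y$ is homeomorphic to a smooth manifold $X$ that has a plane field of step 3.

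For example, $Y$ may be a smooth sextic in $\mathbb{CP}^3$, and then $X=4K3\,\#\,9(S^2\times S^2)$.
\end{theorem}

Thus the least step of a plane field is 3 on $X$ and 4 on $Y$. It is an invariant of smooth 4-manifolds that is not a topological invariant. For complex surfaces the existence question has a complete answer.

\begin{theorem}
A compact complex surface has a plane field of step 3 if and only if it is spin and not of general type.
\end{theorem}

The validity of the $h$-principle also depends on the smooth structure.

\begin{theorem}
(a) On the $K3$ surface, every plane field that is formally of step 3 is homotopic to a plane field of step 3.

(b) This fails on every smooth manifold homeomorphic to $K3$ that has a nonzero Seiberg--Witten basic class.
\end{theorem}

There are infinitely many manifolds as in (b), for instance those obtained from $K3$ by knot surgery along knots with nontrivial Alexander polynomial \cite{FSknot}.

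All three theorems come from a criterion that converts the problem into one about embedded surfaces. Put
$$m_\pm=\frac{2\chi\pm3\sigma}{8},\qquad N=TQ/\D ,$$
and orient $N$ so that $\D\oplus N$ has the orientation of $Q$.

{\sc Definition.} An {\sc admissible pair} $(\Si^+,\Si^-)$ consists of two disjoint, closed, oriented, smoothly embedded surfaces in $Q$ such that
$$\chi(S)=\pm\,S\cdot S\quad\mbox{for every component $S$ of }\Si^\pm .$$
Either surface may be empty or disconnected.

\begin{theorem}
(a) A plane field $\D$ is homotopic to a field of step 3 if and only if there is an admissible pair with
\begin{equation}\label{eq:euler}
e(N)=[\Si^+]+[\Si^-],\qquad e(\D)=[\Si^+]-[\Si^-].
\end{equation}

(b) $Q$ has a plane field of step 3 if and only if it is spin and contains an admissible pair with $\chi(\Si^\pm)=2m_\pm$.

(c) Suppose that $2\chi\ge3|\sigma|$. Then $Q$ has a plane field of step 3 if and only if it is spin, $m_+$ and $m_-$ are integers, and $Q$ contains $m_+$ embedded spheres of square $+2$ and $m_-$ embedded spheres of square $-2$, all pairwise disjoint.
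\end{theorem}

Gauge theory enters because it forbids such spheres.

\subsection{Earlier work}

The sections $\delta$ and $W$ used below are, up to notation, the sections $\delta_1$ and $\delta_2$ of \cite{KMS}. That paper also shows that $\delta$ is transverse to zero at points of growth $(2,2,4)$, and that $\Si_1$ represents $e(N)$. The local theory of these points is due to Zhitomirskii \cite{Zhit}.

Vogel \cite{Vogel} constructed Engel structures on all parallelizable 4-manifolds. Casals, P\'erez, del Pino and Presas \cite{CPPP} constructed them in every formal class. Del Pino and Vogel \cite{dPV} proved a relative version, on which our existence results depend. For distributions of rank greater than two, Mart\'{\i}nez-Aguinaga and del Pino \cite{MAP} proved the $h$-principle for step two, and Mart\'{\i}nez-Aguinaga \cite{MA} proved it for maximal growth. The $h$-principle fails for the classification of contact structures \cite{Ben}, but it holds for their existence \cite{BEM}.

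All of these results concern constant growth vectors. We know of no earlier open condition on the growth vector whose solvability depends on the smooth structure. The gauge theory that we use is standard. The new point is that it applies to plane fields of step 3.

\subsection{Known facts about Engel structures and 4-manifolds}

A {\sc formal Engel structure} is a complete flag $L\subset\D\subset{\cal E}\subset TM$ together with isomorphisms $\Lambda^2\D\to{\cal E}/\D$ and $\Lambda^2({\cal E}/L)\to TM/{\cal E}$. An Engel structure gives one: ${\cal E}=\D^2$, the line $L$ is determined by $[L,{\cal E}]\subset{\cal E}$, and both maps are Lie brackets.

{\bf Relative Engel theorem} (\cite{dPV}, Theorem 1.1, without parameters). {\it There is an Engel structure on the 4-ball, called the overtwisted disc, with the following property. Let $M$ be a compact 4-manifold, possibly with boundary, and let $U\subset M$ be closed with connected complement. Suppose that a formal Engel structure on $M$ is Engel near $U$ and contains an overtwisted disc in $M\setminus U$. Then it is homotopic, relative to a neighborhood of $U$, to an Engel structure.}

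The hypothesis about the disc can always be arranged. Indeed, $GL(4,\R)$ acts transitively on the formal Engel structures at a point. So we can embed the overtwisted disc in the interior of $M\setminus U$ in such a way that the two formal structures agree at its center. They are then homotopic over the disc, and the homotopy extends with support in a slightly larger ball.

We also use the following results.

\begin{itemize}
\item[(F1)] Oriented vector bundles over $Q$ are classified by $w_2,p_1$ in rank 3, and by $w_2,p_1,e$ in rank 4 \cite{DW}.

\item[(F2)] Suppose $b^+(Q)>1$ and $K$ is a Seiberg--Witten basic class. Then $Q$ contains no embedded sphere of positive square, and $K\cdot T=0$ for every embedded torus $T$ of square zero (\cite{KM,FSsph}; see \cite{GS}, \S2.4). The canonical class of a symplectic manifold with $b^+>1$ is basic \cite{Taubes}.

\item[(F3)] A symplectic 4-manifold containing a smoothly embedded sphere of positive square is rational or ruled \cite{Li}. A surface of general type is not diffeomorphic to a rational or ruled surface \cite{FM}.

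\item[(F4)] A relatively minimal elliptic surface with $\chi>0$ is determined up to diffeomorphism by $\chi$, the genus of the base, and the multiplicities of the multiple fibers (\cite{GS}, \S8.3).

\item[(F5)] For every isometry $g$ of $H^2(K3;\Z)$, one of $\pm g$ is induced by an orientation-preserving diffeomorphism \cite{Borcea}. In an even unimodular lattice with two orthogonal hyperbolic summands, the isometry group is transitive on primitive vectors of any given square \cite{Wall}.
\end{itemize}

\subsection{The Engel line field and formal solutions}

Fix a Riemannian metric and identify $N$ with the orthogonal complement of $\D$. Write $u\wedge v$ for the oriented area of two vectors of $\D$, or of two vectors of $N$. If $X_1,X_2$ is a positive orthonormal local frame of $\D$, put
$$\delta=[X_1,X_2]\bmod\D ,\qquad A(x)=[\tilde x,\delta]\bmod\D .$$
Here $\tilde x$ is any section of $\D$ that extends the vector $x\in\D$. Then $\delta$ is a global section of $N$, and $A:\D\to N$ is a bundle map. Modulo $\D$, the space $\D^2(q)$ is spanned by $\delta(q)$, and $\D^3(q)$ is spanned by $\delta(q)$ and the image of $A$. Hence $\Si_1=\delta^{-1}(0)$, and $\D$ has step 3 exactly when
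$$\Phi:\R\oplus\D\to N,\qquad\Phi(t,x)=t\delta+A(x),$$
is everywhere onto.

Define a section $W$ of $\D$ by
\begin{equation}\label{eq:W}
W\wedge x=\delta\wedge A(x)\quad\mbox{for all }x\in\D .
\end{equation}
It is nonzero exactly at the Engel points, and there it spans the line field $L$.

At a zero of $\delta$, the derivative $\nabla\delta:T_qQ\to N_q$ does not depend on a connection, and $A$ is its restriction to $\D$. Differentiating (\ref{eq:W}) there in a direction $y\in\D$ gives
$$(\nabla_yW)\wedge x=A(y)\wedge A(x)=(\det A)\,y\wedge x .$$
Therefore
\begin{equation}\label{eq:der}
\nabla_y\delta=A(y),\qquad\nabla_yW=(\det A)\,y\qquad\mbox{along }\Si_1,\mbox{ for }y\in\D .
\end{equation}

\begin{lemma}
A generic plane field has step at most 4. A plane field is formally of step 3 if and only if
\begin{equation}\label{eq:formal}
e(\D)\equiv e(N)\pmod 2\qquad\mbox{and}\qquad e(\D)^2=e(N)^2 .
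\end{equation}
\end{lemma}

{\sc Proof.} Fix a point $q$ and a plane at $q$. Choose coordinates, orthonormal at $q$, in which this plane is spanned by $\partial_1,\partial_2$. A plane field through it has a local frame $X_i=\partial_i+P_i$, where $P_1,P_2$ take values in the span of $\partial_3,\partial_4$ and vanish at $q$. Put $Z=[X_1,X_2]$ and $c=\partial_1P_2-\partial_2P_1$. The values at $q$ of
$$Z,\quad[X_1,Z],\quad[X_2,Z],\quad[X_1,[X_1,Z]],\quad[X_1,[X_2,Z]],\quad[X_2,[X_2,Z]]$$
are
$$c,\quad\partial_1c,\quad\partial_2c,\quad\partial_1^2c,\quad\partial_1\partial_2c,\quad\partial_2^2c,$$
each up to terms involving only jets of lower order. So these six vectors define a submersion from 3-jets to $2\times6$ matrices. The matrices of rank at most one have codimension 5. Thom's transversality theorem gives the first claim.

The same formulas show that $\delta(q)$ is an affine surjective function of the 1-jet. They also show that, for a fixed 1-jet, $A(q)$ is an affine surjective function of the second derivatives. Affine bundles have sections, so every bundle map $\R\oplus\D\to N$ is the map $\Phi$ of some section of the 2-jet bundle over $\D$.

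Thus $\D$ is formally of step 3 if and only if a surjection $\R\oplus\D\to N$ exists. The kernel of a surjection is an orientable line bundle, so this happens if and only if $\R\oplus\D\cong\R\oplus N$. By (F1), this is (\ref{eq:formal}). $\Box$

\begin{lemma}
Let $Q$ be spin, and let $a,b\in H^2(Q;\Z)$ satisfy
$$a\cdot b=0,\qquad a^2=2m_+,\qquad b^2=-2m_- .$$
Then $Q$ has a plane field with $e(N)=a+b$ and $e(\D)=a-b$. It is formally of step 3.
\end{lemma}

{\sc Proof.} The sum of the oriented plane bundles with Euler classes $a-b$ and $a+b$ has
$$w_2=0,\qquad e=a^2-b^2=\chi,\qquad p_1=2(a^2+b^2)=3\sigma .$$
By (F1) it is isomorphic to $TQ$. Condition (\ref{eq:formal}) holds because $a\cdot b=0$. $\Box$

\section{Obstruction theory and proofs.}

A section of an oriented plane bundle that is transverse to zero co-orients its zero set, and the zero set represents the Euler class. Conversely, any co-oriented closed surface that represents the Euler class arises in this way. To see this, note that the Pontryagin--Thom construction produces a plane bundle with such a section, and that oriented plane bundles are classified by their Euler classes.

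The source of rigidity is the following. Step 3 forces $\Si_1$ to be a smoothly embedded surface, and it determines the genus of each component from its homology class, up to one sign. A formal solution need satisfy neither constraint.

\begin{lemma}
If $\D$ has step 3, then $\Si_1$ is the union of an admissible pair satisfying (\ref{eq:euler}). Moreover $Q$ is spin and $\chi(\Si^\pm)=2m_\pm$.
\end{lemma}

{\sc Proof.} At a zero of $\delta$ the map $\Phi$ is onto, so $A$ is an isomorphism. By (\ref{eq:der}), $\delta$ is transverse to zero and $\D$ is transverse to the surface $\Si_1$. Orient the normal bundle $\nu$ of $\Si_1$ by $\nabla\delta:\nu\to N$, and orient $\Si_1$ accordingly. Let $\Si^\pm$ be the part of $\Si_1$ where $\pm\det A>0$. Then $e(N)=[\Si^+]+[\Si^-]$.

Let $S$ be a component of $\Si^\eps$, where $\eps=\pm1$. The projection $\D|_S\to\nu$ is an isomorphism of sign $\eps$. Hence $\D\oplus TS$ has $\eps$ times the orientation of $Q$, and the projection $TS\to N|_S$ is also an isomorphism of sign $\eps$. It follows that
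$$\chi(S)=\eps\,e(N)[S]=\eps\,e(\nu)[S]=\eps\,S\cdot S .$$
So the pair is admissible.

Off $\Si_1$ the field is Engel, so $W$ vanishes exactly on $\Si_1$. By (\ref{eq:der}), $W$ is transverse to zero, and it co-orients $\Si_1$ by the orientation of $\D$. This gives $e(\D)=[\Si^+]-[\Si^-]$.

Finally, $e(N)\pm e(\D)=2[\Si^\pm]$. In particular $w_2(Q)=0$. Since $TQ\cong\D\oplus N$, we have $e(\D)^2+e(N)^2=3\sigma$ and $e(\D)e(N)=\chi$. Therefore
$$\chi(\Si^\pm)=\pm[\Si^\pm]^2=\pm\frac{3\sigma\pm2\chi}{4}=2m_\pm .\qquad\Box$$

\begin{lemma}
Let $\D$ be a plane field, and let $(\Si^+,\Si^-)$ be an admissible pair satisfying (\ref{eq:euler}). Then $\D$ is homotopic to a field of step 3 whose locus $\Si_1$ is $\Si=\Si^+\cup\Si^-$.
\end{lemma}

{\sc Proof.} Identify a neighborhood of $\Si$ with a neighborhood of the zero section in its normal bundle $\nu$. Let $V$ be the plane field tangent to the fibers. Over $\Si^\eps$, give $V$ the orientation $\eps$ times that of $\nu$. Choose a linear connection on $\nu$, with horizontal bundle $H$. Take a metric on $Q$ for which $\nu$ is orthogonal to $T\Si$.

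{\it Step 1: making $\D$ vertical near $\Si$.} By (\ref{eq:euler}), $\D$ has a section $W'$ that vanishes exactly on $\Si$, transversally, and such that $\nabla W':\nu\to\D$ has sign $\eps$ over $\Si^\eps$.

Over a component $S$ of $\Si^\eps$ consider two monomorphisms $\D|_S\to TQ|_S$. The first, $j_0$, is the inclusion. The second is
$$j_1=\eps\,(\nabla W')^{-1}:\D|_S\to\nu\subset TQ|_S ,$$
which preserves orientation as a map onto $V$.

These are sections of a bundle with the simply connected fiber $SO(4)/SO(2)$. The only obstruction to a homotopy between them lies in $H^2(S;\pi_2)=\Z$. The boundary map $\pi_2(SO(4)/SO(2))\to\pi_1(SO(2))$ is injective. So the obstruction vanishes if the two quotient bundles have the same Euler number. For $j_0$ this number is $e(N)[S]=S\cdot S$. For $j_1$ it is $\eps\chi(S)$. These agree because the pair is admissible.

Extend $j_1$ to an isomorphism $\D\to V$ near $\Si$, and extend the homotopy to a homotopy of monomorphisms over $Q$. Carry $W'$ along. We may now assume that $\D=V$ near $\Si$, and that $\nabla W'=\eps\cdot{\rm id}$ on $\nu$ over $\Si^\eps$.

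{\it Step 2: the model near $\Si$.} By (\ref{eq:euler}), $N$ has a section $\delta'$ that vanishes exactly on $\Si$, transversally, with orientation-preserving derivative
$$\alpha=\nabla\delta':\nu\to N|_\Si=T\Si .$$
For $x\in\nu$ define $B_x:V\to H$ by
$$B_x(\xi)=\tfrac13\,(x\wedge\xi)\,\alpha(x),$$
where $x\wedge\xi$ uses the orientation of $V$ and $\alpha(x)$ is lifted horizontally.

Replace $\D$ near $\Si$ by the graph of $\psi B$, where $\psi$ is a cutoff function equal to 1 near $\Si$. The graphs of $t\psi B$, for $0\le t\le1$, give a homotopy. Carry $W'$ and $\delta'$ along, using the projections of these graphs to $V$ and the identifications of their quotient bundles with $H$. The derivatives of $W'$ and $\delta'$ along $\Si$ do not change.

In fiber coordinates $x_1,x_2$ that are orthonormal and positive for $V$, the new field is spanned near $\Si$ by
$$X_1=\partial_1-\tfrac13x_2\,\alpha(x)+O(|x|^3),\qquad X_2=\partial_2+\tfrac13x_1\,\alpha(x)+O(|x|^3).$$
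Since $\alpha(x)$ is linear in $x$,
$$[X_1,X_2]=\tfrac13\,\partial_1\bigl(x_1\alpha(x)\bigr)+\tfrac13\,\partial_2\bigl(x_2\alpha(x)\bigr)+O(|x|^2)=\alpha(x)+O(|x|^2).$$
Thus the section $\delta$ of the new field vanishes on $\Si$ with derivative $\alpha$. The field therefore has step 3 near $\Si$, and it is Engel on a punctured neighborhood of $\Si$.

Over $\Si^\eps$ the map $A=\alpha:V\to N$ has sign $\eps$. By (\ref{eq:der}), the derivative of $W$ along $\Si$ is a positive multiple of the derivative of $W'$. Hence, in a small neighborhood of $\Si$, every convex combination of $W$ and $W'$ vanishes only on $\Si$. The same holds for $\delta$ and $\delta'$. Using another cutoff function, we arrange that $W'=W$ and $\delta'=\delta$ near $\Si$, while $W'$ and $\delta'$ still vanish nowhere else.

{\it Step 3: the complement of $\Si$.} On $Q\setminus\Si$ take the flag
$$\R W'\subset\D\subset\D\oplus\R\delta'\subset TQ .$$
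Let the first isomorphism send the positive unit bivector of $\D$ to $\delta'$. Let the second send the bivector formed by $x\in\D$ and $\delta'$ to the class of any $n\in N$ with $\delta'\wedge n=W'\wedge x$. This is a formal Engel structure. By (\ref{eq:W}), near $\Si$ it is the one induced by the Engel structure of Step 2.

Remove a sufficiently small open tubular neighborhood of $\Si$, and let $U$ be a thin closed collar of the resulting boundary. The complement of $U$ is connected, because $\Si$ has codimension two. The relative Engel theorem deforms $\D$, keeping it fixed near $U$, to an Engel structure. Putting the tubular neighborhood back gives the required plane field. $\Box$

{\sc Proof of Theorem 4.} Part (a) follows from Lemmas 3 and 4.

In (b), necessity is Lemma 3. Conversely, given the admissible pair, put $a=[\Si^+]$ and $b=[\Si^-]$. Then $a\cdot b=0$, $a^2=\chi(\Si^+)=2m_+$ and $b^2=-\chi(\Si^-)=-2m_-$. Lemma 2 gives a plane field satisfying (\ref{eq:euler}), and Lemma 4 deforms it to one of step 3.

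For (c), note that a closed oriented surface of Euler characteristic $2m$ has $m\in\Z$ and has at least $m$ spherical components. A sphere in $\Si^\pm$ has square $\pm2$. Conversely, the spheres listed in (c) form an admissible pair as required in (b). $\Box$

The last paragraph proves the following without any assumption on $\chi$ and $\sigma$:
\begin{equation}\label{eq:sphere}
\mbox{step 3 and }\ 2\chi+3\sigma>0\quad\Longrightarrow\quad Q\mbox{ contains an embedded sphere of square }2 .
\end{equation}
By (F2), all Seiberg--Witten invariants of such a $Q$ vanish if $b^+>1$.

{\sc Remark.} Along a path of fields of step 3, the section $\delta$ stays transverse to zero, so $\Si_1$ moves by a smooth isotopy. Adding disjoint tori in a ball to $\Si^+$ preserves admissibility and (\ref{eq:euler}). By Lemma 4, a homotopy class of plane fields that contains one field of step 3 contains infinitely many, no two of them homotopic through fields of step 3.

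\medskip

The remaining proofs need a supply of spheres. Let $E$ be an elliptic curve, and let $C\to C_0$ be a double cover of compact curves with $2d>0$ branch points and involution $\tau$. The minimal resolution of $(C\times E)/(\tau,-1)$ is a relatively minimal elliptic surface over $C_0$ with $\chi=12d$. It has $2d$ singular fibers, of type $I_0^*$. The $i$th has the form
\begin{equation}\label{eq:fiber}
F=2C_i+E_{i1}+E_{i2}+E_{i3}+E_{i4},
\end{equation}
where $F$ is the class of a fiber, all five components are spheres of square $-2$, the $E_{ij}$ are pairwise disjoint, and $C_i\cdot E_{ij}=1$. So the surface contains $8d$ disjoint spheres of square $-2$, all missing the smooth fibers. When $C_0$ is a sphere and $d=2$, the surface is $K3$.

{\sc Proof of Theorem 2.} Suppose that the surface has a field of step 3. It is spin by Lemma 3, and therefore minimal. If it were of general type, it would be projective, with $2\chi+3\sigma=c_1^2>0$. Then (\ref{eq:sphere}) would contradict (F3).

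Conversely, let $Q$ be spin and not of general type. We go through the Enriques--Kodaira classification of minimal surfaces \cite{BHPV} and apply Theorem 4(b). Whenever $\chi=\sigma=0$, the empty pair suffices.

The projective plane is not spin. A spin geometrically ruled surface is diffeomorphic to $C_0\times S^2$. If $C_0$ has genus $g$, then $2m_+=2m_-=2-2g$. The unit sphere bundle of the trivial bundle $\R\oplus TC_0$ has two disjoint sections, of squares $\pm(2-2g)$. They form the required pair.

A surface of class VII has $b_1=1$ and a negative definite intersection form. The form is even, so it is zero by Donaldson's theorem \cite{Don}. Hence $\chi=\sigma=0$.

In Kodaira dimension 0 or 1 we have $c_1^2=0$, so $\chi=12d$ and $\sigma=-8d$ for an integer $d\ge0$. If $d>0$, then $Q$ is diffeomorphic to a relatively minimal elliptic surface. By (F4), it is diffeomorphic to one of the surfaces constructed above, after logarithmic transformations along smooth fibers. It therefore contains $8d$ disjoint spheres of square $-2$. Since $m_+=0$ and $m_-=6d$, we take $\Si^+$ empty and let $\Si^-$ consist of $6d$ of these spheres. $\Box$

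\begin{lemma}
If $p,q\ge0$ and $p+q$ is odd, then $X=pK3\,\#\,q(S^2\times S^2)$ has a plane field of step 3.
\end{lemma}

{\sc Proof.} The manifold is spin, with $\chi=2+22p+2q$ and $\sigma=-16p$. So
$$m_+=\frac{1-p+q}{2},\qquad m_-=\frac{1+23p+q}{2},$$
and both are integers. Each $K3$ summand contains 16 disjoint spheres of square $-2$. Each $S^2\times S^2$ contains the graphs of the identity and of the antipodal map, which are disjoint and have squares $2$ and $-2$. Thus $X$ contains $q$ spheres of square $2$ and $16p+q$ spheres of square $-2$, all disjoint.

Since $p+q\ge1$, we have $m_+\le q$ and $m_-\le16p+q$. If $m_+\ge0$, Theorem 4(c) applies.

If $m_+<0$, let $\Si^-$ consist of $m_-$ spheres of square $-2$. Take $|m_+|$ further spheres of square $-2$ and add two small trivial handles to each. The resulting surfaces have Euler characteristic $-2$ and square $-2$. Let $\Si^+$ be their union. We have used $m_-+|m_+|=12p$ spheres, which are available. Theorem 4(b) applies. $\Box$

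{\sc Proof of Theorem 1.} By Theorem 2, $Y$ has no plane field of step 3.

The surface $Y$ is minimal. So $2\chi+3\sigma=c_1^2>0$, and the Miyaoka--Yau inequality gives $2\chi-3\sigma=4c_2-c_1^2>0$. Reverse the orientation if necessary so that $\sigma\le0$. This does not affect the existence of genuine or formal fields of step 3.

By Rokhlin's theorem, $\sigma=-16p$ with $p\ge0$. Then $b_2=\chi-2>24p-2$, and so $b_2=22p+2q$ with $q\ge0$. The intersection form is even and indefinite. It is therefore isomorphic to that of $X=pK3\,\#\,q(S^2\times S^2)$, and $Y$ is homeomorphic to $X$ by Freedman's theorem \cite{Freed}. One of the numbers $b^+=3p+q$ and $b^-=19p+q$ equals $2p_g(Y)+1$. Hence $p+q$ is odd, and Lemma 5 gives a field of step 3 on $X$.

Use the homeomorphism to transport the classes $[\Si^+]$ and $[\Si^-]$ of this field to $Y$. Lemma 2 then gives a plane field on $Y$ that is formally of step 3.

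A smooth sextic is simply connected, and its canonical class is twice the hyperplane class. It has $\chi=108$ and $\sigma=-64$, so $p=4$ and $q=9$. $\Box$

For the sextic, $m_+=3$ and $b^+=21$. In this case (F2) alone excludes the required spheres.

{\sc Proof of Theorem 3.} Let $\Lambda$ be the $K3$ lattice. Here $m_+=0$ and $m_-=12$.

(a) Let $\D$ be formally of step 3. By Lemma 1 we can write $e(N)=a+b$ and $e(\D)=a-b$, with $a\cdot b=0$. The values of $e(Q)$ and $p_1(Q)$ give $a^2=0$ and $b^2=-24$. By Theorem 4(a), it suffices to represent $(a,b)$ by an admissible pair.

Write $a=kf$, where $k\in\Z$ and $f$ is primitive, isotropic and orthogonal to $b$. If $a\ne0$, then $f$ is determined up to sign. If $a=0$, such an $f$ exists because $b^\perp$ is indefinite of rank 21.

The lattice $f^\perp/\Z f$ is even and unimodular of signature $(2,18)$, so it has two orthogonal hyperbolic summands. The image of $b$ in it has square $-24$. This image is therefore either primitive or twice a primitive vector of square $-6$.

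Both cases occur in the model (\ref{eq:fiber}), which for $K3$ has four singular fibers and a primitive fiber class $F$. Let $b_1$ be the sum of twelve of the spheres $E_{ij}$, exactly one of them from the fourth fiber. Then $b_1\cdot C_4=1$ and $F\cdot C_4=0$, so $b_1$ is primitive in $F^\perp/\Z F$. Let $b_2$ be the sum of the twelve spheres $E_{ij}$ with $i\le3$. Then
$$b_2=3F-2(C_1+C_2+C_3),\qquad(C_1+C_2+C_3)^2=-6 ,$$
so $b_2$ is twice a primitive vector in $F^\perp/\Z F$.

By (F5), an isometry of $\Lambda$ takes $f$ to $F$. Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is a hyperbolic plane containing $F$. Then $F^\perp=\Z F\oplus\Lambda_1$. Applying (F5) again, to $\Lambda_1$, we obtain an isometry $g$ of $\Lambda$ with
$$g(a)=kF,\qquad g(b)=b_i+lF$$
for some $i\in\{1,2\}$ and $l\in\Z$.

These two classes are represented by an admissible pair. For $\Si^+$ take $|k|$ smooth fibers. For $\Si^-$ take the twelve spheres making up $b_i$, together with $|l|$ other smooth fibers. Orient the fibers according to the signs of $k$ and $l$.

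One of $\pm g$ is induced by an orientation-preserving diffeomorphism. Move the pair by this diffeomorphism, and reverse the orientations of all its components if necessary. The result is an admissible pair representing $(a,b)$.

(b) Let $K\ne0$ be a basic class of $Q$, and identify $H^2(Q;\Z)$ with $\Lambda$. The isotropic vectors span $\Lambda$ rationally, so there is a primitive isotropic $a$ with $K\cdot a\ne0$. The orthogonal complement of a hyperbolic plane containing $a$ has a hyperbolic summand. It therefore contains a vector $b$ of square $-24$. Lemma 2 gives a plane field $\D$ that is formally of step 3 and has $e(N)+e(\D)=2a$.

Suppose that $\D$ is homotopic to a field of step 3. By Lemma 3, the surface $\Si^+$ of that field satisfies $[\Si^+]=a$ and $\chi(\Si^+)=0$. A spherical component of $\Si^+$ would have square 2, which (F2) excludes. So every component is a torus, and it has square zero by admissibility. Now (F2) gives $K\cdot a=0$, a contradiction. $\Box$

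\section{Open problems.}

{\sc Problem 1.} Does every smooth manifold homeomorphic to $K3$ have some plane field of step 3?

Theorem 3(b) excludes only certain homotopy classes. By Theorem 4(c), the question is whether every such manifold contains twelve disjoint spheres of square $-2$.

Theorem 4 decides which homotopy classes contain fields of step 3, but it does not classify those fields. The Remark in Section 2 shows that a classification must involve the knot type of the degeneration surface.

{\sc Problem 2.} Is a field of step 3 determined, up to homotopy through such fields, by the smooth isotopy class of $(\Si^+,\Si^-)$ and the formal Engel structure on its complement, taken relative to the model near the surface?

\end{document}
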